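\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xhat}{\hat{X}}
\newcommand{\muhat}{\hat{\mu}}
\newcommand{\DSM}[1]{\mbox{$#1$\textsc{-dsm-cyc}}}
\newcommand{\DSMI}[1]{\mbox{$#1$\textsc{-dsmi-cyc}}}

\title{A Short Proof of the Lam--Plaxton Theorem \\
on Stable Matchings with Cyclic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider markets with $k \geq 3$ types of agents arranged in a cycle, where
every agent ranks all agents of the following type. Lam and Plaxton proved that
such a market may have no weakly stable matching, and that deciding whether it
has one is NP-complete. We give a simpler proof of both statements for every
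$k \geq 3$. To pass from incomplete to complete lists, we use $k$ copies of the
instance with their types rotated, so that an unmatched agent can form a family
with its own copies. This removes the boundary agents and the case analyses of
the original proof. We obtain the instances with incomplete lists directly from
digraphs. The only result that we assume is the NP-completeness of the digraph
kernel problem, and the counterexample does not need it.
\end{abstract}

\section{Introduction}

Gale and Shapley~\cite{GS62} proved that every market of men and women has a
stable matching, and Knuth~\cite{Knu97} asked what happens when a third type of
agent is added. In the cyclic version of his question, recorded by Ng and
Hirschberg~\cite{NH91}, men rank women, women rank dogs, and dogs rank men. A
set of disjoint triples is weakly stable if no man, woman, and dog would all
gain by forming a new triple. For $k$ types, the problem is called \DSM{k} when
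the lists are complete and \DSMI{k} when they may be incomplete.

Small \DSM{3} instances always have weakly stable matchings. This was proved
for three agents per type by Boros et al.~\cite{BGJK04}, for four by Eriksson
et al.~\cite{ESS06}, who conjectured it for all sizes, and for five by
Pashkovich and Poirrier~\cite{PP18}. For \DSMI{3}, Bir\'o and
McDermid~\cite{BM10} found an instance with no weakly stable matching and
proved that the existence problem is NP-complete. Starting from their results,
Lam and Plaxton~\cite{LP19} established the same two facts for \DSM{k}, for
every $k \geq 3$, and so refuted the conjecture.

Later work has reduced the size of the counterexample for $k = 3$, which was
originally $90$ agents per type. Lerner and Lerner~\cite{LL21} reached $45$ by
finding a smaller instance with incomplete lists. Lerner~\cite{Ler21} reached
$20$ through a case analysis of smaller gadgets. Atashbar~\cite{Ata26} recently
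gave an instance of size $7$, found and verified by computer.

\subsubsection*{Our Techniques and Contributions}

We reprove the full result of Lam and Plaxton (Theorems~\ref{thm:example}
and~\ref{thm:hardness}). From their proof we keep the plan of reducing from
incomplete lists, the use of dummy agents who share a ranking, and the
chain-of-admirers argument. In particular, our Lemma~\ref{lem:admirer} and its
repeated use along a family are variants of their Lemmas~4 and~5.

The main difference lies in the treatment of unmatched agents. In~\cite{LP19},
each input agent sits in a grid of dummy agents. When it is matched outside the
grid, one row becomes shorter than the others. That row has to be shifted, and
the surplus agents of all the grids have to be matched stably among themselves.
This calls for boundary agents with special lists, and for two extremal
arguments to verify stability. We instead run $k$ copies of the input instance,
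one for each rotation of the types. The $k$ copies of an agent then have $k$
different types, so they can form a family whenever that agent is unmatched.
The dummy agents are matched in one fixed way, nobody is left over, and
stability is immediate. The copies also simplify the converse: a family must
return to the copy in which it starts, so counting modulo $k$ shows that it
changes copy either at every step or not at all.

For incomplete lists, we give one construction for all $k \geq 3$, in which the
weakly stable matchings are the kernels of a digraph. It replaces the example
and the hardness proof of~\cite{BM10}, as well as the passage from $3$ to $k$
types in~\cite{LP19}. It is well known that stable matchings can be viewed as
kernels; see Maffray~\cite{Maf92} and, for hypergraphs, the account
in~\cite[Section~2.2]{CK26}. We use this correspondence in reverse.

\subsubsection*{Organization of This Paper}

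Section~\ref{sec:preliminaries} fixes the terminology.
Section~\ref{sec:incomplete} treats incomplete lists.
Section~\ref{sec:complete} contains the reduction to complete lists, which can
be read on its own. Section~\ref{sec:conclusion} comments on the size of the
construction.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $k \geq 3$, and $\Z_k$ denotes the integers modulo $k$.

\subsection{The Models}

A \DSMI{k} instance consists of a finite set $A$ of agents. Each agent $\alpha$
has a type $\tau(\alpha) \in \Z_k$ and a strictly ordered list $P_\alpha$ of
some agents of type $\tau(\alpha) + 1$, best first. (One may equalize the sizes
of the types by adding agents with empty lists; this affects nothing below.) It
is a \DSM{k} instance if all types have the same size and every $P_\alpha$
contains all agents of type $\tau(\alpha) + 1$.

A \emph{family} is a set of $k$ agents, one of each type, in which every member
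lists the member of the next type. A \emph{matching} $\mu$ is a collection of
pairwise disjoint families. If $\alpha$ lies in a family of $\mu$, its
\emph{partner} $\mu(\alpha)$ is the member of the next type in that family;
otherwise $\alpha$ is \emph{unmatched}. No two agents have the same partner.

We say that $\alpha$ \emph{admires} $\beta$ under $\mu$ if $\beta$ is in
$P_\alpha$ and either $\alpha$ is unmatched or $\beta$ precedes $\mu(\alpha)$
in $P_\alpha$. A family is \emph{strongly blocking} if every member admires the
member of the next type. A matching with no such family is \emph{weakly
stable}. We shorten these two terms to \emph{blocking} and \emph{stable}.

\subsection{Polynomial-Time Verification}
\label{sec:verification}

Given a matching, draw an arc from each agent to every agent that it admires.
All directed cycles have length divisible by $k$, and those of length $k$ are
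the blocking families. Hence, as observed in~\cite{LP19}, stability can be
tested by finding a shortest directed cycle, and both existence problems belong
to NP.

\section{NP-Completeness of \texorpdfstring{$k$}{k}-DSMI-CYC}
\label{sec:incomplete}

A \emph{kernel} of a digraph is a set $K$ of vertices such that, for every
vertex $v$,
\begin{equation} \label{eq:kernel}
v \in K \iff \text{no arc leads from $v$ to $K$}.
\end{equation}
Equivalently, $K$ is independent and every vertex outside $K$ has an arc to
$K$. We reduce from the problem of deciding whether a loopless digraph has a
kernel, which Chv\'atal~\cite{Chv73} proved to be NP-complete (see
also~\cite[Problem~GT57]{GJ79}).

\subsection{The Reduction}

Call a digraph \emph{tidy} if its underlying undirected multigraph has no cycle
of length at most $3$, and its arcs are colored $0$, $1$, $2$ so that arcs with
a common endpoint have different colors. The first step below makes the input
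tidy. It is a routine degree reduction; hardness for bounded degree goes back
to Fraenkel~\cite{Fra81}. The second step turns vertices into families and arcs
into shared agents.

\begin{itemize}
\item
Given a loopless digraph $D$ on $\{1, \dots, n\}$, form $D'$ as follows.
Replace each vertex $v$ by a path
\[
v_1 \to v'_1 \to v_2 \to v'_2 \to \dots \to v_{2n} \to v'_{2n} \to v_{2n+1}
\]
whose arcs are colored $0$ and $1$ alternately. Replace each arc $v \to w$ by
an arc $v_{n+w} \to w_v$ of color $2$.

\item
Given a tidy digraph $H$, form a \DSMI{k} instance $X(H)$ as follows. For each
vertex $x$ and each $t \in \Z_k$, create an agent $[x, t]$ of type $t$ who
lists only $[x, t+1]$. Then, for each arc $x \to y$ of color $t$, merge
$[x, t]$ and $[y, t]$ into one agent, who lists $[y, t+1]$ first and $[x, t+1]$
second. Since $H$ is tidy, no agent is merged twice, and these two entries are
distinct agents.
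\end{itemize}

\subsection{Correctness of the Reduction}

\begin{lemma} \label{lem:tidy}
The digraph $D'$ is tidy, and it has a kernel if and only if $D$ does.
\end{lemma}

\begin{proof}
The arcs of color $2$ are pairwise disjoint, and each joins two different
paths. An undirected cycle must use at least two of them, so it has at least
four vertices. Thus $D'$ is tidy.

Condition~\eqref{eq:kernel} at $v'_i$ says that $v'_i$ is in the kernel exactly
when $v_{i+1}$ is not. Eliminating the primed vertices backward along each
path, we see that the kernels of $D'$ correspond to the sets $S$ of unprimed
vertices such that, for all $v$ and $i$,
\begin{equation} \label{eq:path}
v_i \in S \iff \text{no arc of color $2$ leads from
$\{v_i, \dots, v_{2n+1}\}$ to $S$}.
\end{equation}
Suppose $S$ satisfies~\eqref{eq:path}. No arc of color $2$ leaves
$v_1, \dots, v_n$, so these vertices are all in $S$ or all outside $S$. Hence
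\eqref{eq:path} for $i = 1$ says that $\{v \mid v_1 \in S\}$ is a kernel of
$D$. Conversely, given a kernel $K$ of $D$, put $v_i$ in $S$ when $D$ has no
arc $v \to w$ with $w \in K$ and $n + w \geq i$. By~\eqref{eq:kernel}, for all
$v, w \leq n$ we have $w_v \in S$ exactly when $w \in K$. So $S$
satisfies~\eqref{eq:path}.
\end{proof}

\begin{lemma} \label{lem:kernel}
Let $H$ be tidy. Then $X(H)$ has a stable matching if and only if $H$ has a
kernel.
\end{lemma}

\begin{proof}
Each vertex $x$ gives a family $F_x = \{[x, t] \mid t \in \Z_k\}$, and there
are no others. Indeed, in any family, the members of types $t$ and $t+1$ are
$[x_t, t]$ and $[x_t, t+1]$ for some vertex $x_t$. Since
$[x_{t-1}, t] = [x_t, t]$, the vertices $x_{t-1}$ and $x_t$ are equal or are
joined by an arc of color $t$. These arcs have distinct colors, so they form a
closed undirected trail of length at most $3$. As $H$ is tidy, the trail is
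empty, and all the $x_t$ coincide.

Distinct families $F_x$ and $F_y$ meet exactly when $x$ and $y$ are adjacent.
So the matchings are the collections $\{F_x \mid x \in K\}$ with $K$
independent. If $x \in K$, then $F_x$ is not blocking. If $x \notin K$, then a
member of $F_x$ fails to admire the next member exactly when it is shared with
some $F_y$ such that $y \in K$ and the arc is directed from $x$ to $y$. Thus
the matching is stable if and only if every $x \notin K$ has an arc to $K$.
\end{proof}

\begin{theorem} \label{thm:incomplete}
For every $k \geq 3$, some \DSMI{k} instance has no weakly stable matching, and
the existence problem for \DSMI{k} is NP-complete.
\end{theorem}

\begin{proof}
The directed $5$-cycle with arc colors $0, 1, 0, 1, 2$ is tidy. It has no
kernel, because membership would have to alternate around it. So
Lemma~\ref{lem:kernel} gives the first claim. By Lemmas~\ref{lem:tidy}
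and~\ref{lem:kernel}, the map $D \mapsto X(D')$ is a polynomial-time reduction
from the kernel problem. With Section~\ref{sec:verification}, this gives the
second claim.
\end{proof}

\section{NP-Completeness of \texorpdfstring{$k$}{k}-DSM-CYC}
\label{sec:complete}

We now turn an arbitrary \DSMI{k} instance $X$, with agent set $A$, into an
equivalent \DSM{k} instance~$\Xhat$.

\subsection{The Reduction}

Let $L = 2k(k-1)$. The agents of $\Xhat$ are the triples
\[
(\alpha, r, j) \in A \times \Z_k \times \{0, \dots, L\}.
\]
The agent $(\alpha, r, j)$ has type $\tau(\alpha) + r$. We call $r$ its
\emph{rotation} and $j$ its \emph{level}. Its list consists of three parts, in
this order:
\begin{itemize}
\item[(a)]
if $j = 0$, the agents $(\beta, r, 0)$ with $\beta$ in $P_\alpha$, ordered as
in $P_\alpha$ (if $j > 0$, this part is empty);
\item[(b)]
the agents $(\alpha, r+1, 0), (\alpha, r+1, 1), \dots, (\alpha, r+1, L)$;
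\item[(c)]
all other agents of the next type, in any order.
\end{itemize}
For each $\alpha$ and $j$, the \emph{ring}
$\{\alpha\} \times \Z_k \times \{j\}$ has one agent of each type. Hence all
types have the same size, and every ring is a family.

\subsection{Correctness of the Reduction}

The two directions of the equivalence are proved in
Sections~\ref{sec:instability} and~\ref{sec:stability}.

\begin{lemma} \label{lem:instability}
If $\Xhat$ has a stable matching, then so does $X$.
\end{lemma}

\begin{lemma} \label{lem:stability}
If $X$ has a stable matching, then so does $\Xhat$.
\end{lemma}

\begin{theorem}[Lam and Plaxton] \label{thm:example}
For every $k \geq 3$, some \DSM{k} instance has no weakly stable matching.
\end{theorem}

\begin{proof}
Take an instance $X$ with no stable matching from
Theorem~\ref{thm:incomplete}. By Lemma~\ref{lem:instability}, $\Xhat$ has none
either.
\end{proof}

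\begin{theorem}[Lam and Plaxton] \label{thm:hardness}
For every $k \geq 3$, deciding whether a \DSM{k} instance has a weakly stable
matching is NP-complete.
\end{theorem}

\begin{proof}
The problem is in NP by Section~\ref{sec:verification}. The instance $\Xhat$
can be built in time polynomial in $|A|$ and $k$, so hardness follows from
Theorem~\ref{thm:incomplete} and Lemmas~\ref{lem:instability}
and~\ref{lem:stability}.
\end{proof}

\subsection{Properties of the Gadget}

The agents of positive level are there to supply admirers. The next lemma uses
them to keep the agents of low level away from part~(c) of their lists.

\begin{lemma} \label{lem:admirer}
In a stable matching of $\Xhat$, every agent $(\alpha, r, j)$ with
$j \leq L - 2(k-1)$ has a partner. This partner lies in part~(a) or~(b) of its
list and has level at most $j + 2(k-1)$.
\end{lemma}

\begin{proof}
Every agent $(\alpha, s, i)$ with $i \leq L - 2$ has an admirer
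$(\alpha, s-1, i')$ with $i' \leq i + 2$. Indeed, the lists of the $i + 2$
agents $(\alpha, s-1, 1), \dots, (\alpha, s-1, i+2)$ all begin with the same
$i + 1$ agents $(\alpha, s, 0), \dots, (\alpha, s, i)$. One of the former has
no partner among the latter, and so admires $(\alpha, s, i)$.

Starting from $(\alpha, r, j)$, pass to such an admirer $k - 1$ times in
succession. We arrive at an agent $(\alpha, r+1, h)$ with $h \leq j + 2(k-1)$.
If $(\alpha, r, j)$ admired this agent, the $k$ agents of the chain would form
a blocking family. So $(\alpha, r, j)$ has a partner, which is either
$(\alpha, r+1, h)$ or an earlier entry of its list.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:instability}}
\label{sec:instability}

Let $\muhat$ be a stable matching of $\Xhat$. Let $\mu$ be the matching of $X$
consisting of those families $F$ of $X$ for which
$F \times \{0\} \times \{0\}$ belongs to $\muhat$.

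Start at any agent $(\alpha, 0, 0)$ and move from agent to partner $k$ times.
Since $L = k \cdot 2(k-1)$, Lemma~\ref{lem:admirer} applies to each of these
steps in turn, so each step uses part~(a) or part~(b) of a list. A step of
kind~(a) preserves the rotation, and a step of kind~(b) adds $1$ to it. After
$k$ steps we are back at the start, so the number of steps of kind~(b) is $0$
or $k$. In particular, if the first step is of kind~(a), then all steps are,
and the agents visited form $F \times \{0\} \times \{0\}$ for some $F \in \mu$.
Thus
\begin{equation} \label{eq:partner}
\text{if the partner of $(\alpha, 0, 0)$ is an entry $(\gamma, 0, 0)$ of
part~(a), then $\mu(\alpha) = \gamma$.}
\end{equation}

Suppose $\alpha$ admires $\beta$ under $\mu$. By~\eqref{eq:partner}, the
partner of $(\alpha, 0, 0)$ is neither $(\beta, 0, 0)$ nor an earlier entry of
its list, so $(\alpha, 0, 0)$ admires $(\beta, 0, 0)$ under $\muhat$. A
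blocking family $F$ for $\mu$ would therefore give a blocking family
$F \times \{0\} \times \{0\}$ for $\muhat$. Hence $\mu$ is stable. \qed

\subsection{Proof of Lemma~\ref{lem:stability}}
\label{sec:stability}

Let $\mu$ be a stable matching of $X$. Put into $\muhat$ the families
$F \times \{r\} \times \{0\}$ for all $F \in \mu$ and $r \in \Z_k$. The
remaining agents form whole rings; put these rings into $\muhat$ as well.

An agent $(\alpha, r, j)$ with $j > 0$ has partner $(\alpha, r+1, j)$, so it
admires only agents of lower level. An agent $(\alpha, r, 0)$ has partner
$(\mu(\alpha), r, 0)$ if $\alpha$ is matched, and otherwise its partner is the
first entry of part~(b). Either way, it admires only agents $(\beta, r, 0)$
such that $\alpha$ admires $\beta$ under $\mu$. A blocking family for $\muhat$
must therefore lie at level $0$ and have the form
$F \times \{r\} \times \{0\}$, where $F$ is a blocking family for $\mu$. There
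is no such $F$, so $\muhat$ is stable. \qed

\section{Concluding Remarks}
\label{sec:conclusion}

We have chosen the parameters to keep the proof short, at some cost in size.
Our reduction uses $2k(k-1) + 1$ levels where that of~\cite{LP19} uses
$(k-1)^2 + 1$, and for $k = 3$ the directed $5$-cycle yields a counterexample
with $10 \cdot 13 = 130$ agents per type. On the other hand, the lists in
$X(H)$ have length at most $2$, and neither direction of the proof depends on
the order within part~(c). So the hard instances prescribe at most the first
$2k(k-1) + 3$ entries of each list, and the remaining entries may be filled in
by any polynomial-time rule. It would be interesting to know how short these
prescribed prefixes can be made.

\end{document}
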